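\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bw}{\bm w}
\newcommand{\RLC}{\mathrm{RLC}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\title{Randomness-Efficient List-Decodable Codes and Their Duals:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mosheiff, Resch, Shang and Yuan showed that $O(\ell n\log q)$ random bits suffice to sample a linear code in $\F_q^n$ which, together with its dual, has the $\ell$-local properties of a random linear code. List-decodability up to capacity is the main example. Their proof, like a later one by Brehm, Ishai and Resch, relies on the characterization of threshold rates of random linear codes.

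We give a short proof from first principles. One application of Cauchy--Schwarz replaces the threshold theory: it shows that the sampled code violates any $\ell$-local property at most $q^{\ell^2}$ times as often as a random linear code of the same rate. The dual needs no analysis of its own, because a trace identity shows that it is a code of the same kind. A single ensemble has the guarantees of both original constructions, including quasilinear-time encoding.
\end{abstract}

\section{Introduction}

A linear code is a subspace $\cC\le\F_q^n$, and its \emph{rate} is $R=\dim(\cC)/n$. One wants codes of high rate whose codewords do not cluster. A standard way to express the second demand is \emph{$(\rho,L)$-list-decodability}: every Hamming ball of relative radius $\rho$ should hold fewer than $L$ codewords.

Over small alphabets the benchmark is the random linear code of rate $R$, written $\RLC(R)$. Guruswami, H\aa stad and Kopparty~\cite{GHK} proved that for each $q$ and $\rho\in(0,1-1/q)$ there is a constant $c$ such that, for fixed $L$ and $0<R\le 1-h_q(\rho)-c/L$, this code is $(\rho,L)$-list-decodable with probability $1-q^{-\Omega(n)}$. Here $h_q$ is the $q$-ary entropy function. Following~\cite{MRSY}, we call this tradeoff the \emph{Elias bound}.

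Sampling an RLC takes $\Theta(n^2)$ random bits. To use fewer, one exploits the fact that list-decodability is \emph{local}: a violation is witnessed by a bounded number of codewords. Mosheiff, Resch, Ron-Zewi, Silas and Wootters~\cite{MRRSW} determined the threshold rate of every local property for RLCs, and used it to transfer such properties to LDPC codes. Guruswami and Mosheiff~\cite{GM}, and then Putterman and Pyne~\cite{PP}, reached $O(n)$ bits by puncturing low-bias codes.

Motivated by cryptography, Mosheiff, Resch, Shang and Yuan~\cite{MRSY} asked for the dual code to be good as well. They gave two algebraic ensembles. The first has fast encoding and a dual on the Gilbert--Varshamov (GV) bound. The second doubles the seed so that the dual also inherits local properties. Brehm, Ishai and Resch~\cite{BIR} recently obtained a two-sided guarantee with encoding circuits of linear size.

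Both papers bound the probability that a few given vectors lie in the code, and then appeal to~\cite{MRRSW,GM} to pass from this bound to local properties. That passage is the longest part of a complete proof. We show that it can be done in a paragraph.

\subsection{Our Results}

We reprove the main theorem of~\cite{MRSY}, which is Theorem~1.2 there, together with its companion, Theorem~1.3. (Numbering refers to the arXiv version.) The following statement contains both.

\begin{theorem}[Follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:enc}]\label{thm:intro}
Fix a prime power $q$, an integer $\ell\ge1$ and $0<\eps<R<1$, and let $Rn$ be an integer. Let $\cP$ and $\cP^\perp$ be $\ell$-local properties that hold with probability $1-q^{-\Omega(n)}$ for $\RLC(R)$ and $\RLC(1-R)$, respectively. From at most $\ell\lceil n\log_2q\rceil$ random bits one can sample a code $\cC\le\F_q^n$ such that:
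\begin{itemize}
\item $\cC$ has rate $R$, and both $\cC$ and $\cC^\perp$ can be encoded in time $O(n\log n)$;
\item with probability $1-q^{-\Omega(n)}$, the code $\cC$ satisfies $\cP$, while $\cC^\perp$ satisfies $\cP^\perp$ and has relative distance at least $h_q^{-1}(R-\eps)$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} also gives the conclusions of the formal statements \cite[Theorems 3.4 and 4.2]{MRSY}, namely local similarity on both sides and the failure bound below the threshold rate. Section~\ref{sec:original} relates our ensemble to the two original ones, and Table~\ref{tab} compares the proofs.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|l|l|}
\hline
Source & Bits ($q=2$) & Treatment of the dual & Local properties via\\
\hline
\cite[\S3]{MRSY} & $\ell n$ & dual basis (GV bound only) & threshold theory\\
\cite[\S4]{MRSY} & $2\ell n$ & a second random polynomial & threshold theory\\
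\cite{BIR} & $O_\ell(n)$ & XOR lemma & threshold theory\\
This paper & $\ell\max\{R,1-R\}n$ & one identity & Cauchy--Schwarz\\
\hline
\end{tabular}
\caption{Ensembles with linear seed length and a guarantee on the dual.}\label{tab}
\end{table}

\subsection{Techniques}

\paragraph{Local properties.}
Suppose that no subspace of dimension at most $\ell$ is more likely to lie in $\cC$ than in an RLC. The existing route to local properties has four steps.
\begin{enumerate}
\item Sort the forbidden matrices into types by their row distribution, and estimate the size of each type class by its entropy.
\item Express the threshold rate of a type as an optimum over its linear images, and prove this formula by a second moment computation \cite[Lemma~2.7]{MRRSW}.
\item Apply a first moment bound in $\cC$ to the optimal image.
\item Take a union bound over types \cite[Lemma~6.12]{GM}.
\end{enumerate}
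The more recent theory for large alphabets~\cite{LMS,GGSW} also computes thresholds and takes a union bound, with profiles in place of types.

We keep only a second moment, and let $\cC$ choose its weights. Each forbidden subspace is weighted by the probability that it is the \emph{first} one found in $\cC$. The hypothesis on $\cC$ says that little weight lies above any fixed subspace, and this is exactly what bounds the second moment in the RLC. So if $\cC$ often fails, the RLC often fails too. We never need to know where the threshold is.

The tools behind this step are familiar elsewhere. The weights form a subspace analogue of a spread measure in the sense of Talagrand~\cite{Tal} (see also~\cite{FKNP}), and second moments weighted by spread measures appear in~\cite{MNSZ}. First-hit distributions are used as weights in capacity estimates for Markov chains~\cite{BPP}. We have not seen the resulting comparison of code ensembles, Lemma~\ref{lem:compare}, in the literature, and it is our main contribution.

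\paragraph{The code and its dual.}
We use the code $\{(\bx,\bx M)\}$, where $M$ is a matrix of the bilinear form $\Tr(f(\alpha)\beta)$ and $f$ is a random linearized polynomial. Counting roots shows that $M$ sends any $\ell$ linearly independent vectors to independent uniform vectors. Since the trace is invariant under the Frobenius map, $M^\top$ is a matrix of the same kind.

These algebraic ingredients are known. The matrices are those of Delsarte~\cite{Del} and Gabidulin~\cite{Gab}, and the identity for $M^\top$ is the classical adjoint of a linearized polynomial~\cite{Ore}. Linearized polynomials were brought to this problem in~\cite{MRSY}, which also uses them in systematic form, at rates $1/2,1/3,\dots$, to generalize the Wozencraft ensemble. Yang and Honold~\cite{YH} proved the uniformity property of these matrices, and showed by a counting argument that this property always survives transposition. The closest work is~\cite{BIR}, which derives the transposition statement from the XOR lemma and applies it to a systematic code and its dual. We take that use of the systematic form from them. Thus Lemma~\ref{lem:spread} could also be assembled from \cite{YH} and~\cite{BIR}. The adjoint lets us prove it without a general transposition theorem.

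\section{Preliminaries}

\subsection{Algebraic Concepts}\label{sec:alg}

Let $K=\F_{q^m}$. Linear independence always refers to $\F_q$. The map $z\mapsto z^q$ is an $\F_q$-linear automorphism of $K$, so every \emph{linearized polynomial} $\sum_t f_tX^{q^t}\in K[X]$ acts $\F_q$-linearly on $K$.

The trace $\Tr(z)=z+z^q+\dots+z^{q^{m-1}}$ is a linear map $K\to\F_q$ with $\Tr(z^q)=\Tr(z)$. It is nonzero, as its degree is less than $|K|$. Hence sending $\beta$ to the functional $z\mapsto\Tr(z\beta)$ identifies $K$ with its dual space. In particular, if $\beta_1,\dots,\beta_r$ are linearly independent, then $z\mapsto(\Tr(z\beta_j))_{j\le r}$ maps $K$ onto $\F_q^r$.

\subsection{Coding Theory}

Vectors are rows, and $\cC^\perp$ is the orthogonal complement of $\cC$ under the standard bilinear form. For $\rho\le1-1/q$, a Hamming ball of relative radius $\rho$ has at most $q^{h_q(\rho)n}$ points.

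For $R\in\{0,1/n,\dots,1\}$, the code $\RLC(R)$ is the kernel of a uniformly random parity-check matrix with $(1-R)n$ rows. Each row annihilates a given subspace $W$ with probability $q^{-\dim W}$. Therefore
\begin{equation}\label{eq:rlc}
\Pr[W\subseteq\RLC(R)]=q^{-(1-R)n\dim W}\qquad\text{for every }W\le\F_q^n .
\end{equation}

\subsection{Local Properties}\label{sec:local}

\begin{definition}[Local property]
A property $\cP$ of linear codes in $\F_q^n$ is \emph{$\ell$-local} if there is a family $\cF$ of subspaces of dimension at most $\ell$ such that a code violates $\cP$ exactly when it contains a member of $\cF$. The \emph{threshold rate} $R_{\RLC}(\cP)$ is the largest $R$ for which $\RLC(R)$ satisfies $\cP$ with probability at least $1/2$ (or $-\infty$ if there is none).
\end{definition}

In~\cite{MRSY}, a local property forbids a set of $n\times\ell$ matrices that is closed under row permutations. Taking column spans shows that this is a special case. We will not need the symmetry.

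\begin{definition}[Spread code]
Let $R\in\{0,1/n,\dots,1\}$. A linear code $\cC\le\F_q^n$ drawn from some distribution is \emph{$(\ell,R)$-spread} if
\[
\Pr[W\subseteq\cC]\le q^{-(1-R)n\dim W}\qquad\text{whenever }\dim W\le\ell .
\]
\end{definition}

This is the condition that \cite{MRSY,BIR} set out to verify, although they state their results through a weaker one. For a distribution $\tau$ on $\F_q^b$ with base-$q$ entropy $H_q(\tau)$, let $\cM_{n,\tau}$ be the set of $n\times b$ matrices whose rows have empirical distribution $\tau$. A code $\cC$ is \emph{$\ell$-locally similar to $\RLC(R)$} if, whenever $b\le\ell$ and the support of $\tau$ spans $\F_q^b$, the expected number of members of $\cM_{n,\tau}$ with all columns in $\cC$ is at most $q^{(H_q(\tau)-b(1-R))n}$.

An $(\ell,R)$-spread code has this property. Indeed, the members of $\cM_{n,\tau}$ have rank $b$, and there are at most $q^{nH_q(\tau)}$ of them, since each has probability $q^{-nH_q(\tau)}$ when rows are drawn independently from $\tau$. We record this only to match the original statement, and types play no further role.

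\section{Local Properties from a Second Moment}

The next lemma replaces the threshold theory.

\begin{lemma}\label{lem:compare}
Let $\cC$ be $(\ell,R)$-spread, let $\cP$ be $\ell$-local, and put $\delta=\Pr[\cC\text{ violates }\cP]$.
\begin{enumerate}
\item[(a)] We have $\delta\le q^{\ell^2}\Pr[\RLC(R)\text{ violates }\cP]$.
\item[(b)] If $\eps>0$ and $R\le R_{\RLC}(\cP)-\eps$, then $\delta\le q^{\ell^2-\eps n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\delta>0$. Let $\cD=\RLC(R')$ for some $R'\ge R$, and let $\gamma$ be the probability that $\cD$ violates $\cP$. Put $p=q^{-(1-R')n}$ and $\kappa=q^{-(R'-R)n}\le1$.

Order the forbidden family $\cF$ arbitrarily. For $U\in\cF$, let $w(U)$ be the probability that $U$ is the first member of $\cF$ contained in $\cC$. These events are disjoint, so $\sum_Uw(U)=\delta$. For the same reason, every subspace $W$ with $1\le\dim W\le\ell$ satisfies
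\begin{equation}\label{eq:weights}
\sum_{V\in\cF:\,V\supseteq W}w(V)\le\Pr[W\subseteq\cC]\le(\kappa p)^{\dim W}\le\kappa\,p^{\dim W}.
\end{equation}
Now define a function of $\cD$ by
\[
Z=\sum_{U\in\cF}w(U)\,p^{-\dim U}\,\mathbf 1[U\subseteq\cD].
\]
By \eqref{eq:rlc}, $\E Z=\delta$, and $\cD$ contains both $U$ and $V$ with probability $p^{\dim U+\dim V-\dim(U\cap V)}$. Grouping the subspaces $V$ by $W=U\cap V$ gives
\begin{align*}
\E Z^2&=\sum_{U,V}w(U)w(V)\,p^{-\dim(U\cap V)}\\
&\le\sum_Uw(U)\sum_{W\le U}p^{-\dim W}\sum_{V\supseteq W}w(V)
\;\le\;\delta\bigl(\delta+(q^{\ell^2}-1)\kappa\bigr).
\end{align*}
In the last step, $W=\{0\}$ contributes $\delta$ and every other $W$ contributes at most $\kappa$, by \eqref{eq:weights}. There are at most $q^{\ell^2}$ subspaces $W\le U$, since each is spanned by an $\ell$-tuple from $U$.

The variable $Z$ vanishes unless $\cD$ violates $\cP$, so Cauchy--Schwarz gives $\delta^2=(\E Z)^2\le\gamma\,\E Z^2$. Hence
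\[
\delta\le\gamma\bigl(\delta+(q^{\ell^2}-1)\kappa\bigr).
\]
For (a), take $R'=R$ and use $\delta\le1$ on the right. For (b), take $R'=R_{\RLC}(\cP)$. Then $\gamma\le1/2$, so $\delta\le q^{\ell^2}\kappa\le q^{\ell^2-\eps n}$.
\end{proof}

\section{Pseudorandom Codes from Trace Matrices}

It remains to sample a spread code with a spread dual. Fix $\ell\ge1$. Let $(\alpha_1,\dots,\alpha_k)$ and $(\beta_1,\dots,\beta_r)$ each be a fixed linearly independent tuple in $K=\F_{q^m}$. Draw $f_0,\dots,f_{\ell-1}\in K$ uniformly and independently, and define $M\in\F_q^{k\times r}$ by
\[
M_{ij}=\Tr\bigl(f(\alpha_i)\beta_j\bigr),\qquad\text{where } f(X)=\sum_{t=0}^{\ell-1}f_tX^{q^t}.
\]
We call any random matrix of this form an \emph{$\ell$-trace matrix}.

\begin{lemma}\label{lem:uniform}
Let $M$ be a $k\times r$ $\ell$-trace matrix, and let $\bx_1,\dots,\bx_b\in\F_q^k$ be linearly independent, where $1\le b\le\ell$. Then $(\bx_1M,\dots,\bx_bM)$ is uniform on $(\F_q^r)^b$.
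\end{lemma}

\begin{proof}
The elements $\xi_s=\sum_ix_{s,i}\alpha_i$ are linearly independent, and $\bx_sM=(\Tr(f(\xi_s)\beta_j))_{j\le r}$. By Section~\ref{sec:alg}, it suffices to show that $(f(\xi_s))_{s\le b}$ is uniform on $K^b$. Condition on the coefficients $f_t$ with $t\ge b$, and consider the linear map
\[
K^b\to K^b,\qquad (f_0,\dots,f_{b-1})\mapsto\Bigl(\sum_{t<b}f_t\xi_s^{q^t}\Bigr)_{s\le b}.
\]
An element of its kernel gives a polynomial of degree at most $q^{b-1}$ that vanishes on all $q^b$ points in the span of the $\xi_s$, and so is zero. Thus the map is a bijection.
\end{proof}

\begin{lemma}\label{lem:transpose}
The transpose of an $\ell$-trace matrix is an $\ell$-trace matrix.
\end{lemma}

\begin{proof}
Put $d=\ell-1$. Raising $f_t\alpha_i^{q^t}\beta_j$ to the power $q^{d-t}$ does not change its trace, so
\begin{equation}\label{eq:adjoint}
M_{ij}=\Tr\bigl(f^*(\beta_j)\,\alpha_i^{q^d}\bigr),\qquad\text{where } f^*(X)=\sum_{t=0}^{d}(f_tX)^{q^{d-t}}.
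\end{equation}
Since $z\mapsto z^q$ is a linear bijection, the coefficients of $f^*$ are independent and uniform, and the elements $\alpha_i^{q^d}$ are linearly independent.
\end{proof}

We can now define the code. Given $1\le k\le n$, put $R=k/n$, $r=n-k$ and $m=\max\{k,r\}$. Let $M$ be a $k\times r$ $\ell$-trace matrix built from $K=\F_{q^m}$, and set
\begin{equation}\label{eq:code}
\cC=\{(\bx,\bx M):\bx\in\F_q^k\},\qquad\text{so that}\qquad\cC^\perp=\{(-\by M^\top,\by):\by\in\F_q^r\}.
\end{equation}
The formula for the dual holds because the two spaces are orthogonal and their dimensions add up to $n$.

\begin{lemma}\label{lem:spread}
The code $\cC$ is $(\ell,R)$-spread, and $\cC^\perp$ is $(\ell,1-R)$-spread.
\end{lemma}

\begin{proof}
Let $W\le\F_q^k\times\F_q^r$ have basis $(\bx_s,\by_s)_{s\le b}$, with $1\le b\le\ell$. Projection to the first block is injective on $\cC$, so $W\subseteq\cC$ is impossible unless the $\bx_s$ are linearly independent. If they are, the event says that $\bx_sM=\by_s$ for all $s$, and it has probability $q^{-rb}$ by Lemma~\ref{lem:uniform}. For $\cC^\perp$, exchange the blocks. The equations become $\by_sM^\top=-\bx_s$, and by Lemma~\ref{lem:transpose} the same argument gives the bound $q^{-kb}$.
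\end{proof}

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, $\ell\ge1$, $1\le k\le n$ and $R=k/n$. The code $\cC$ in \eqref{eq:code} is determined by $\ell\max\{k,n-k\}$ uniform elements of $\F_q$ and always has rate $R$. Moreover:
\begin{enumerate}
\item $\cC$ is $\ell$-locally similar to $\RLC(R)$.
\item $\cC$ violates any $\ell$-local property $\cP$ with probability at most $q^{\ell^2}\Pr[\RLC(R)\text{ violates }\cP]$. If $R\le R_{\RLC}(\cP)-\eps$ with $\eps>0$, this probability is also at most $q^{\ell^2-\eps n}$.
\item For $0<\eps\le1-R$, the relative distance of $\cC$ is at least $h_q^{-1}(1-R-\eps)$, except with probability at most $q^{-\eps n}$.
\end{enumerate}
All three items also hold for $\cC^\perp$, with $1-R$ in place of $R$.
\end{theorem}

\begin{proof}
The seed length and the rate are clear from \eqref{eq:code}. By Lemma~\ref{lem:spread}, it suffices to check the three items for an arbitrary $(\ell,R)$-spread code. Item~1 was shown in Section~\ref{sec:local}, and item~2 is Lemma~\ref{lem:compare}. For item~3, at most $q^{(1-R-\eps)n}$ nonzero vectors have relative weight at most $h_q^{-1}(1-R-\eps)$, and each lies in the code with probability at most $q^{-(1-R)n}$.
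\end{proof}

We turn to the costs of sampling and encoding. Time is measured on a word RAM with $\Theta(\log n)$-bit words. There the FFT multiplies polynomials of degree $O(n)$ over a fixed finite field in time $O(n\log n)$, after lifting to the integers, and division with remainder costs the same up to a constant \cite[Chapters 8--9]{GG}. These are also the costs used in~\cite{MRSY}. Data that depend only on $q,\ell,k,n$, such as a representation of $K$, are precomputed.

\begin{proposition}\label{prop:enc}
The code $\cC$ can be sampled from $\lceil\ell m\log_2q\rceil\le\ell\lceil n\log_2q\rceil$ fair bits. The sampling is exact if $q$ is a power of $2$, and otherwise at most doubles the probability of any event.\footnote{For odd $q$, no fixed number of fair bits gives an exactly uniform field element. The bit counts in~\cite{MRSY} disregard this rounding.} For fixed $q$ and $\ell$, the $\alpha_i$ and $\beta_j$ can be chosen so that $\cC$ and $\cC^\perp$ are encodable in time $O(n\log n)$.
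\end{proposition}

\begin{proof}
There are $N=q^{\ell m}$ seeds. Draw an integer with $\lceil\log_2N\rceil$ bits and reduce it modulo $N$. Each seed then has probability at most $2/N$, and exactly $1/N$ if $N$ is a power of $2$.

Write $K=\F_q[\lambda]$, represent its elements in the basis $1,\lambda,\dots,\lambda^{m-1}$, and take $\alpha_i=\lambda^{i-1}$ and $\beta_j=\lambda^{j-1}$. A message $\bx$ or $\by$ is then the coefficient vector of some $\xi\in K$. Computing $z=f(\xi)$, or $z=f^*(\xi)$ for the dual, takes $O(1)$ operations in $K$. By the definition of $M$ and by \eqref{eq:adjoint}, the entries of $\bx M$, or of $\by M^\top$, are among the values
\[
\Tr(z\lambda^e)=\sum_{u<m}z_u\Tr(\lambda^{u+e}),\qquad 0\le e<q^{\ell-1}m,
\]
where $z=\sum_uz_u\lambda^u$. All of these are given by one convolution with a precomputed sequence of length $O(n)$.
\end{proof}

Theorem~\ref{thm:intro} follows. Apply item~2 of Theorem~\ref{thm:main} to $\cC$ and to $\cC^\perp$, apply item~3 to $\cC^\perp$, and add the three failure probabilities.

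\subsection{The Original Ensembles}\label{sec:original}

The same proof applies to the first ensemble of~\cite{MRSY}. That code is $\varphi(f(V))$, where $f$ is as above with $m=n$, the subspace $V\le\F_{q^n}$ has dimension $k$, and $\varphi:\F_{q^n}\to\F_q^n$ is a linear bijection. By Section~\ref{sec:alg}, the coordinates of $\varphi$ are $z\mapsto\Tr(z\beta_j)$ for linearly independent $\beta_j$. So the code is generated by a $k\times n$ $\ell$-trace matrix $G$.

Let $\bw_1,\dots,\bw_b\in\F_q^n$ be linearly independent, with $b\le\ell$. They lie in the code only if $\bx_sG=\bw_s$ for one of at most $q^{kb}$ linearly independent tuples $(\bx_s)$. By Lemma~\ref{lem:uniform}, this has probability at most $q^{(k-n)b}$. They lie in the dual exactly when all $\bw_sG^\top$ vanish, which has probability $q^{-kb}$ by Lemmas~\ref{lem:uniform} and~\ref{lem:transpose}. Thus both codes are spread, and items 1--3 hold for both. A union bound over nonzero messages shows that the rate is $R$ except with probability at most $q^{k-n}$. This proves the three assertions of \cite[Theorem~3.4]{MRSY} for that ensemble, and shows that it already has the guarantees for which the second one was introduced.

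We make no claim about the second, row-column, ensemble, because its definition in the arXiv text needs amending. For $\ell=1$ its generator matrix is the sum of a matrix with equal rows and a matrix with equal columns, so it has rank at most $2$. The step that fails in \cite[Lemma~4.1]{MRSY} is the assertion that a full-rank matrix times a rectangular Vandermonde matrix has full rank. Every conclusion of \cite[Theorem~4.2]{MRSY} holds for the code \eqref{eq:code}, with at most half the seed.

\section{Optimality of the Seed Length}

The granularity argument of \cite[Section~5]{MRSY}, whose analogue for matrices is in~\cite{YH}, shows that Lemma~\ref{lem:spread} cannot be achieved with a shorter seed.

\begin{proposition}
Let $\ell\le\min\{k,n-k\}$ and $R=k/n$. Suppose that $\cC\le\F_q^n$ always has dimension $k$, that $\cC$ is $(\ell,R)$-spread, and that $\cC^\perp$ is $(\ell,1-R)$-spread. Then $\cC$ takes at least $q^{\ell\max\{k,n-k\}}$ values.
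\end{proposition}

\begin{proof}
Given a $k$-dimensional code $\cC_0$, choose $\ell$-dimensional subspaces $W\le\cC_0$ and $W'\le\cC_0^\perp$. The event $\cC=\cC_0$ implies both $W\subseteq\cC$ and $W'\subseteq\cC^\perp$. Its probability is therefore at most $\min\{q^{-\ell(n-k)},q^{-\ell k}\}$.
\end{proof}

\end{document}
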